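\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

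\begin{document}

\title[A short construction of stable-like processes]{A short construction of general stable-like Markov processes and their heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knopova, Kulik and Schilling studied stable-like operators of variable order with a possibly singular and non-symmetric jump kernel, a lower order perturbation, and a drift which may dominate the jumps. They proved that the martingale problem is well-posed, that its solution is a strong Feller process with a transition density, and that this density is close to a frozen stable density, both in $L^1$ and, under further assumptions, uniformly.

We give a short, self-contained proof of these results in full generality. The zero-order approximation is the stable density itself, multiplied by a cut-off function. A single pointwise computation bounds its defect. The process is then obtained from the Hille--Yosida theorem and the estimates from Duhamel's formula, without a parametrix series.
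\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{int}

Near each point $x\in\rd$, a stable-like process moves approximately like a stable L\'evy process whose index $\alpha(x)$, intensity $\lambda(x)$ and law of jump directions $\sigma(x,d\ell)$ depend on $x$. Two questions arise. Do these data, together with a drift, determine a Markov process? And how well does the frozen stable law describe this process for small times?

Knopova, Kulik and Schilling~\cite{KKS} answered both questions in a setting with two serious obstacles. If $\alpha(x)<1$, the drift is of higher order than the jumps. Moreover, $\sigma(x,d\ell)$ is continuous only in the Wasserstein distance, so the jump measures at different points may be mutually singular. The transition density may then be unbounded, and the classical parametrix need not even be integrable \cite[Sections~4 and~6.1]{KKS}.

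The proof in \cite{KKS} replaces the stable process by an additive process whose jumps are truncated at a time-dependent level. Its density is estimated by shifting a contour of integration, and the defect of the resulting parametrix is split into eight terms and controlled with two families of majorizing kernels. The parametrix series is then summed and identified as a transition density by a theory of approximate fundamental solutions. Uniqueness needs a further argument, and the uniform bound needs compound kernel estimates.

Our proof needs none of these steps. It rests on three observations.
\begin{enumerate}
\item One can truncate the stable \emph{density} instead of the jumps. This produces a commutator, which is small because stable laws have a fractional moment. The parametrix has compact support, so the coefficients have to be compared only at nearby points, where a rescaling does all the work. No sharp tail estimates for stable densities are needed.
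\item The bound on the defect implies the range condition of the Hille--Yosida theorem. This gives existence, uniqueness and the Feller property at once.
\item Once the semigroup exists, Duhamel's formula compares it with the frozen stable law in total variation. The strong Feller property and the existence of a density follow from this comparison. The uniform bound follows from the same formula by absorbing one term.
\end{enumerate}
Apart from textbook analysis, the only result we quote is the standard generation theorem for Feller processes (Theorem~\ref{HY}). No lemma of \cite{KKS} is used. As by-products, $C_c^\infty$ is a core for the generator, and one of the three hypotheses used in \cite{KKS} for the uniform bound can be dropped.

Section~\ref{rel} discusses earlier work and Section~\ref{set} states the results. Section~\ref{para} introduces the parametrix and proves the key estimate. The theorems are deduced in Sections~\ref{pf1} and~\ref{pf2}. Two auxiliary lemmas, on the drift and on stable densities, are proved in the appendices.

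\begin{notation}
$B_b$, $C_\infty$ and $C_c$ denote the functions on $\rd$ which are bounded and Borel, continuous and vanishing at infinity, and continuous with compact support, respectively. $C^2_\infty$ consists of the functions whose derivatives up to order two lie in $C_\infty$, and $\|h\|_{C^2}$ is the sum of the supremum norms of these derivatives. A kernel $K(x,y)$ acts by $Kf(x)=\int K(x,y)f(y)\,dy$. We put
\[
 \|K\|_{\infty,1}=\sup_x\int|K(x,y)|\,dy,\qquad \|K\|_{\infty,\infty}=\sup_{x,y}|K(x,y)|.
\]
Constants $C$, and those implied by $O(\cdot)$, do not depend on the time and space variables.
\end{notation}

\section{Related work}\label{rel}

The martingale problem for operators of variable order was studied by Bass~\cite{Ba88}, and a parametrix for them was constructed by Kolokoltsov~\cite{Ko00}. The balance condition between the stability index and the H\"older index of the drift goes back to Tanaka, Tsuchiya and Watanabe~\cite{TTW}. Knopova and Kulik \cite{KK18,Ku18} handled a dominating drift by freezing the coefficients at the end point and transporting this point along a backward flow. Kulik~\cite{Ku} treated non-symmetric, locally stable models in dimension one.

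The closest work is of course \cite{KKS}. From there, and from \cite{KK18,Ku18,Ku}, we take the mollified drift, the backward flow, the cancellation which relates the forward and backward flows, and the truncation scale $t^{1/\alpha-\sfrak}$. The use of a dual $L^1$-estimate for the uniform bound is also from \cite{KKS}. Later work on singular noise \cite{KKR,Kn26} keeps the dynamic truncation of jumps and the parametrix series. For constant order there are analytic methods which allow singular jump measures, see Chen and Zhang~\cite{CZ} and, for Schauder estimates with a dominating drift, Li and Zhao~\cite{LZ}. We know of no other proof of the results of \cite{KKS} in their full generality.

Bass and Perkins~\cite{BP} observed that uniqueness follows from one smallness estimate for the Laplace transform of the defect of a parametrix. Jin~\cite{Jin} applied this to variable order operators with symmetric kernels comparable to $|u|^{-d-\alpha(x)}$. Our verification of the range condition is their argument in the language of semigroups. Cutting off a parametrix away from the diagonal is classical for the heat equation on manifolds~\cite{MP}. The separation of small and large jumps in Appendix~\ref{appB} is a standard device, see e.g.~\cite{SSW}.

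\section{Setting and main results}\label{set}

\subsection{Preliminaries}
For $f\in C^2_\infty$ let
\begin{equation}\label{L}
 Lf(x)=b(x)\cdot\nabla f(x)+\int\big(f(x+u)-f(x)-\nabla f(x)\cdot u\,\I_{\{|u|\leq1\}}\big)\,N(x,du).
\end{equation}
Here $N=\mu+\nu$ is a (positive) L\'evy kernel, $\nu$ is a signed kernel with total variation $|\nu|$, and
\[
 \mu(x,A)=\lambda(x)\int_0^\infty\int_{\Sph}\I_A(\rho\ell)\,\rho^{-1-\alpha(x)}\,\sigma(x,d\ell)\,d\rho
\]
with probability measures $\sigma(x,\cdot)$. We write
\[
 r_t(x)=t^{1/\alpha(x)},\qquad b_t(x)=b(x)-\int_{r_{t\wedge1}(x)<|u|\leq1}u\,N(x,du).
\]
A process $X$ solves the martingale problem for $(L,C^2_\infty)$ if $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for every $f\in C^2_\infty$. The problem is well-posed if, for every initial law, there is a c\`adl\`ag solution and it is unique in law.

\subsection{Conditions and main results}
The following conditions of \cite[Section~3]{KKS} are in force throughout. We denote by $W_1$ the Wasserstein-$1$ distance.
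\begin{itemize}
\item[\textbf{(C0)}] $b$ is continuous.
\item[\textbf{(C1)}] $x\mapsto\int f(u)\,N(x,du)$ is continuous for each $f\in C_c$ supported in $\rd\setminus\{0\}$.
\item[\textbf{(C2)}] $N(x,\{|u|=1\})=0$ for all $x$.
\item[\textbf{(M0)}] $0<\lambda_{\min}\leq\lambda(x)\leq\lambda_{\max}<\infty$ and $0<\alpha_{\min}\leq\alpha(x)\leq\alpha_{\max}<2$.
\item[\textbf{(M1)}] $\inf_x\inf_{v\in\Sph}\int(v\cdot\ell)^2\,\sigma(x,d\ell)>0$.
\item[\textbf{(M2)}] $|\alpha(x)-\alpha(y)|+|\lambda(x)-\lambda(y)|+W_1(\sigma(x,\cdot),\sigma(y,\cdot))\leq C|x-y|^\eta$ for some $\eta\in(0,1]$.
\item[\textbf{(N0)}] $\lim_{\rho\to\infty}\sup_x|\nu|(x,\{|u|>\rho\})=0$.
\item[\textbf{(N1)}] $|\nu|(x,\{|u|\geq\rho\})\leq C\rho^{-\beta(x)}$ for $\rho\in(0,1]$, where $0\leq\beta(x)\leq\alpha(x)-\epsilon_\nu$ and $\epsilon_\nu>0$.
\item[\textbf{(B0)}] $b$ is bounded, and $t\mapsto b_t(x)$ is continuous for each $x$.
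\item[\textbf{(B1)}] There are $\hfrak,\epsilon>0$ such that, with $\gamma(x)=1-\alpha(x)+\hfrak$ and $\delta(x)=-1+1/\alpha(x)$,
\[
 |b_t(x)-b_t(y)|\leq C\big(|x-y|^{\gamma(x)}+|x-y|^{\gamma(y)}+(t^{\delta(x)}+t^{\delta(y)})|x-y|^\epsilon\big)
\]
for $|x-y|\leq1$ and $t$ in bounded intervals.
\end{itemize}

\begin{remark}
In \cite{KKS}, condition (N0) is stated in words as uniform integrability of the tails, but the supremum and the limit are interchanged in the printed formula. The uniform version is the intended one. Indeed, take $b=0$, a fixed isotropic $\mu$, and $\nu(x,\cdot)=h(x)\delta_{-x}$, where $h\geq0$ is continuous, $h=0$ for $|x|\leq2$ and $h=1$ for $|x|\geq3$. All other conditions hold, but $Lf(x)\to f(0)$ as $|x|\to\infty$, so no Feller generator extends $L$.
\end{remark}

\begin{theorem}[Existence and uniqueness]\label{t1}
The martingale problem for $(L,C^2_\infty)$ is well-posed. Its solution is a Feller process whose generator is the closure of $(L,C^2_\infty)$. This process is strong Feller and has a transition density $p_t(x,y)$.
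\end{theorem}

The principal part of $p_t(x,y)$ is built from a mollified drift and a stable density, both defined as in \cite{KKS}. Fix $0<\mfrak<2-\alpha_{\max}$ with $\mfrak\leq\hfrak\alpha_{\min}^2/4$. Let $\theta$ be a $C^1$-function with bounded gradient such that $\alpha+\mfrak/2\leq\theta\leq\alpha+\mfrak$; one obtains it by mollifying $\alpha+3\mfrak/4$. Let $\phi$ be a smooth probability density supported in the closed unit ball, put $\phi_\rho=\rho^{-d}\phi(\cdot/\rho)$, and define
\[
 B_t(x)=\int b_t(y)\,\phi_{t^{1/\theta(x)}}(x-y)\,dy.
\]
The forward and backward flows are the solutions of
\[
 \partial_t\chi_t(x)=B_t(\chi_t(x)),\quad\chi_0(x)=x,\qquad
 \partial_t\kappa_t(y)=-B_t(\kappa_t(y)),\quad\kappa_0(y)=y,
\]
see Lemma~\ref{drift}. Next, put $\upsilon(z)=\lambda(z)\int\ell\,\sigma(z,d\ell)$. Let $g^z$ be the stable density with $\int e^{i\xi\cdot w}g^z(w)\,dw=e^{-\Psi^z(\xi)}$, where
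\[
 \Psi^z(\xi)=-i\xi\cdot\upsilon(z)+\psi^z(\xi),\qquad
 \psi^z(\xi)=\int\big(1-e^{i\xi\cdot u}+i\xi\cdot u\,\I_{\{|u|\leq1\}}\big)\,\mu(z,du).
\]
Finally, let
\[
 G_t(x,y)=\frac1{t^{d/\alpha(x)}}\,g^x\Big(\frac{y-\chi_t(x)}{t^{1/\alpha(x)}}\Big),\qquad R_t(x,y)=p_t(x,y)-G_t(x,y).
\]

\begin{theorem}[Structure of the transition density]\label{t2}
There is $\epsilon_R\in(0,1)$ such that, for every $T>0$,
\[
 \sup_x\int|R_t(x,y)|\,dy\leq Ct^{\epsilon_R},\qquad t\in(0,T].
\]
\end{theorem}

\begin{theorem}[Remainder term]\label{t3}
Assume in addition the following two bounds, uniformly in $v\in\rd$, $t\in(0,T]$ and $\alpha\in[\alpha_{\min},\alpha_{\max}]$. For every $\qfrak>0$ there is $\epsilon_\qfrak>0$ with
\begin{equation}\label{H1}
 \int t^{-d/\alpha(x)}N\big(x,\{u:|u|\geq t^{1/\alpha(x)-\qfrak},\ |v-x-u|\leq t^{1/\alpha(x)}\}\big)\,dx\leq Ct^{-1+\epsilon_\qfrak},
\end{equation}
and there are $\rfrak,\epsilon_\rfrak>0$ with
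\begin{equation}\label{H2}
 \int t^{-d/\alpha}N\big(x,\{u:|u|\geq t^{\rfrak},\ |v-x-u|\leq t^{1/\alpha}\}\big)\,dx\leq Ct^{-1+\epsilon_\rfrak}.
\end{equation}
Then, for some $\epsilon_R\in(0,1)$,
\[
 \sup_{x,y}|R_t(x,y)|\leq Ct^{-d/\alpha_{\min}+\epsilon_R},\qquad t\in(0,T].
\]
\end{theorem}

These are the three theorems of \cite[Section~3.2]{KKS}. There, the generator is only asserted to extend $L$, and the last theorem has a further hypothesis on the jumps of size $|u|\geq t^{1/\alpha}$.

\section{The parametrix construction}\label{para}

\subsection{A road map}
We look for a kernel $p^0_t(x,y)$ which is smooth in $x$ and close to $G_t(x,y)$, and whose defect
\[
 \Phi_t(x,y)=(L_x-\partial_t)\,p^0_t(x,y)
\]
has a norm $\|\Phi_t\|_{\infty,1}$ that is integrable at $t=0$. Unless stated otherwise, $t\in(0,t_0]$, where $t_0\leq1/4$ is small and may be decreased finitely many times. We fix
\begin{gather*}
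 a=\frac{\alpha_{\min}}2,\qquad D=\frac d{\alpha_{\min}},\qquad \epsilon_B=\frac{\hfrak\wedge\epsilon}4,\qquad
 \epsilon_0=\min\Big\{\epsilon_B,\frac{\epsilon_\nu}2,\frac{a\eta}8\Big\},\\
 \sfrak=\frac{\epsilon_0}{d+2},\qquad \epsilon_\Phi=a\sfrak,\qquad M=M_t=t^{-\sfrak}.
\end{gather*}
Thus $t^{\epsilon_0}=M^{-d-2}$ and $t^{\epsilon_\Phi}=M^{-a}$, while $t^{1/\alpha_{\min}}\leq r_t(x)\leq t^{1/2}$ and $Mr_t(x)\leq t^{1/4}$.

Two elementary facts will be used repeatedly. By (M2), for fixed $C,c>0$,
\begin{equation}\label{slow}
 |x-y|\leq Ct^c\quad\Longrightarrow\quad r_t(x)/r_t(y)=1+O(t^{c\eta/2}),
\end{equation}
because the logarithm of the quotient is $O(t^{c\eta}|\log t|)$. For $c=1/4$ the error is $O(t^{\epsilon_0})$. Secondly, integrating the tails in (N1) and those of $\mu$ gives, for $0<\rho\leq1$,
\begin{equation}\label{tails}
 \int\Big(1\wedge\frac{|u|^2}{\rho^2}\Big)|\nu|(x,du)\leq C\rho^{\epsilon_\nu-\alpha(x)},\qquad
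 \int\Big(1\wedge\frac{|u|^2}{\rho^2}\Big)N(x,du)\leq C\rho^{-\alpha(x)}.
\end{equation}

\subsection{Choice of the zero-order approximation}
Fix a smooth function $\varphi$ with $\I_{\{|w|\leq1/2\}}\leq\varphi\leq\I_{\{|w|\leq1\}}$. Put $\varphi_M=\varphi(\cdot/M)$ and $k^z_t=\varphi_M\,g^z$. With the rescaled variables
\begin{equation}\label{w}
 w=\frac{\kappa_t(y)-x}{r_t(y)},\qquad\tilde w=\frac{y-\chi_t(x)}{r_t(x)}
\end{equation}
we have $G_t(x,y)=r_t(x)^{-d}g^x(\tilde w)$, and we define
\[
 p^0_t(x,y)=r_t(y)^{-d}\,k^y_t(w).
\]

The first auxiliary lemma, proved in Appendix~\ref{appA}, says that $w$ and $\tilde w$ nearly agree wherever it matters.

\begin{lemma}\label{drift}
\begin{enumerate}
\item $B_t(x)$ is continuous in $(t,x)$, and
\[
 |B_t(x)|\leq Ct^{-1/2},\qquad|B_t(x)-b_t(x)|\leq Ct^{-1+\epsilon_B}r_t(x),\qquad\Lip(B_t)\leq Ct^{-1+\epsilon_B}.
\]
The flows are well defined and jointly continuous, and $|\chi_t(x)-x|+|\kappa_t(y)-y|\leq Ct^{1/2}$.
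\item If $|w|\wedge|\tilde w|\leq2M$, then $|x-y|\leq Ct^{1/4}$ and $|w-\tilde w|\leq CM^{-d-1}\leq1$.
\end{enumerate}
\end{lemma}

The second lemma, proved in Appendix~\ref{appB}, concerns functions $h$ of a free variable $w\in\rd$. Let
\[
 A^zh(w)=\int\big(h(w-u)-h(w)+u\cdot\nabla h(w)\,\I_{\{|u|\leq1\}}\big)\,\mu(z,du).
\]
Self-similarity gives $A^zg^z+\alpha(z)^{-1}\Div(wg^z)=0$, see \eqref{stat}. The error caused by the cut-off is
\[
 E^z_t=A^zk^z_t+\alpha(z)^{-1}\Div(wk^z_t)-t\,\partial_tk^z_t.
\]
We measure it in Wiener's amalgam norm
\[
 \|h\|_*=\int h^*(w)\,dw,\qquad h^*(w)=\sup_{|v|\leq1}|h(w+v)|.
\]
This norm is monotone and translation invariant. It dominates $\|h\|_1$ and, up to a constant, $\|h\|_\infty$, since
\begin{equation}\label{env}
 |h(w)|\leq C\int\I_{\{|w-w'|\leq1\}}\,h^*(w')\,dw'.
\end{equation}

\begin{lemma}\label{stable}
The density $g^z(w)$ and all its $w$-derivatives are continuous in $(z,w)$. Uniformly in $z,z'$ and $t$,
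\begin{enumerate}
\item $\|A^zh\|_\infty\leq C\|h\|_{C^2}$ and $\|A^zh-A^{z'}h\|_\infty\leq C|z-z'|^{a\eta}\|h\|_{C^2}$;
\item $\|k^z_t\|_{C^2}+\|(1+|\cdot|)^ag^z\|_*\leq C$;
\item $\|k^z_t-k^{z'}_t\|_\infty+\|E^z_t-E^{z'}_t\|_\infty\leq C|z-z'|^{a\eta}$;
\item $\|g^z-k^z_t\|_*+\|E^z_t\|_*\leq CM^{-a}$.
\end{enumerate}
\end{lemma}

\subsection{Estimates for $p^0_t(x,y)$ and $\Phi_t(x,y)$}

\begin{proposition}\label{key}
For $t\in(0,t_0]$,
\begin{align}
 \|p^0_t-G_t\|_{\infty,1}+t^D\|p^0_t-G_t\|_{\infty,\infty}&\leq Ct^{\epsilon_\Phi},\label{key1}\\
 \|\Phi_t\|_{\infty,1}+t^D\|\Phi_t\|_{\infty,\infty}&\leq Ct^{-1+\epsilon_\Phi}.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Comparison with $G_t$.} If $|w|\wedge|\tilde w|>2M$, then $p^0_t(x,y)=0=k^x_t(\tilde w)$. Otherwise Lemma~\ref{drift}\,b), \eqref{slow} and Lemma~\ref{stable}\,b),\,c) give $|\tilde w|\leq3M$ and
\[
 r_t(x)^dp^0_t(x,y)=(1+O(t^{\epsilon_0}))\,k^y_t(w)=k^x_t(\tilde w)+O(M^{-d-1}).
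\]
In both cases
\[
 r_t(x)^d\,|p^0_t(x,y)-G_t(x,y)|\leq|g^x-k^x_t|(\tilde w)+CM^{-d-1}\I_{\{|\tilde w|\leq3M\}}.
\]
Since $dy=r_t(x)^d\,d\tilde w$ for fixed $x$, Lemma~\ref{stable}\,d) yields \eqref{key1}. In particular,
\begin{equation}\label{p0}
 \|p^0_t\|_{\infty,1}+t^D\|p^0_t\|_{\infty,\infty}\leq C.
\end{equation}

\smallskip\noindent
\emph{The defect for $|w|\leq2M$.} Write $r=r_t(y)$ and $k=k^y_t$. Here $|x-y|\leq Ct^{1/4}$, so both $r_t(x)/r$ and $tr^{-\alpha(x)}$ equal $1+O(t^{\epsilon_0})$. The chain rule gives
\[
 tr^d\,\partial_tp^0_t(x,y)=-\frac{\Div(wk)(w)}{\alpha(y)}+t\,(\partial_tk)(w)-\frac tr\,B_t(\kappa_t(y))\cdot\nabla k(w).
\]
In \eqref{L} we move the compensation level from $1$ to $r$, which replaces $b(x)$ by
\[
 \tilde b=b(x)-\int_{r<|u|\leq1}u\,N(x,du).
\]
Using the scaling of $\mu(x,\cdot)$ and subtracting the time derivative, we obtain
\begin{align*}
 tr^d\,\Phi_t(x,y)=E^y_t(w)&+\big(tr^{-\alpha(x)}A^x-A^y\big)k(w)\\
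 &+t\int\Big(k\big(w-\tfrac ur\big)-k(w)+\tfrac ur\cdot\nabla k(w)\,\I_{\{|u|\leq r\}}\Big)\,\nu(x,du)\\
 &+\frac tr\,\big(B_t(\kappa_t(y))-\tilde b\big)\cdot\nabla k(w).
\end{align*}
Recall that $\|k\|_{C^2}\leq C$. The second term is $O(t^{\epsilon_0})$ by Lemma~\ref{stable}\,a). The third is $O(tr^{\epsilon_\nu-\alpha(x)})=O(t^{\epsilon_0})$ by \eqref{tails}. For the last term, Lemma~\ref{drift}\,a) gives
\[
 |B_t(\kappa_t(y))-b_t(x)|\leq Ct^{-1+\epsilon_B}\big(r|w|+r_t(x)\big)\leq Ct^{-1+\epsilon_0}Mr.
\]
Moreover, $\tilde b$ and $b_t(x)$ differ only by the jumps of size between $r$ and $r_t(x)$, so
\[
 |\tilde b-b_t(x)|\leq Cr\Big(\big|r^{-\alpha(x)}-t^{-1}\big|+|\nu|(x,\{|u|\geq r/2\})\Big)\leq Ct^{-1+\epsilon_0}r.
\]
Altogether,
\begin{equation}\label{near}
 t\,r_t(y)^d\,\Phi_t(x,y)=E^y_t(w)+O(M^{-d-1}),\qquad|w|\leq2M.
\end{equation}
By Lemma~\ref{stable}\,c) and $|w-\tilde w|\leq1$, we have in this region
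\[
 t\,r_t(x)^d\,|\Phi_t(x,y)|\leq C(E^x_t)^*(\tilde w)+CM^{-d-1}\I_{\{|\tilde w|\leq3M\}}.
\]
By Lemma~\ref{stable}\,d), this part of $\Phi_t$ satisfies \eqref{key2}.

\smallskip\noindent
\emph{The defect for $|w|>2M$.} Now $p^0$ vanishes in a neighbourhood of $(t,x,y)$, and $p^0_t(x+u,y)\neq0$ forces $|w-u/r_t(y)|\leq M$. Hence
\begin{equation}\label{far}
 \Phi_t(x,y)=\int_{|u|\geq Mr_t(y)}p^0_t(x+u,y)\,N(x,du),\qquad|w|>2M.
\end{equation}
Every $u$ which contributes to this integral also satisfies $|u|\geq\frac12Mr_t(x)$. Indeed, if $|u|\leq Mr_t(x)$, then
\[
 |x-y|\leq|u|+|x+u-\kappa_t(y)|+|\kappa_t(y)-y|\leq Ct^{1/4},
\]
and so $r_t(y)\geq\frac12r_t(x)$ by \eqref{slow}. By \eqref{tails},
\[
 N\big(x,\{|u|\geq\tfrac12Mr_t(x)\}\big)\leq Ct^{-1}M^{-\alpha(x)}\leq Ct^{-1+\epsilon_\Phi}.
\]
Together with \eqref{p0} and Tonelli's theorem, this proves \eqref{key2} for the second part of $\Phi_t$.
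\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{pf1}

We use the following standard result, see \cite[Chapter~4, Theorems~2.2, 2.7, 4.1 and Proposition~1.7]{EK}.

\begin{theorem}\label{HY}
Let $L:C^2_\infty\to C_\infty$ be a linear operator such that
\begin{enumerate}
\item $Lf(x)\leq0$ whenever $f(x)=\sup f\geq0$;
\item there are $f_n\in C^2_\infty$ with $f_n\to1$ and $Lf_n\to0$ boundedly and pointwise;
\item $(\omega-L)C^2_\infty$ is dense in $C_\infty$ for some $\omega>0$.
\end{enumerate}
Then the closure of $L$ generates a conservative Feller semigroup $(P_t)_{t\geq0}$. The martingale problem for $(L,C^2_\infty)$ is well-posed, and its solution is the Markov process with this semigroup.
\end{theorem}

\subsection{The Feller semigroup and the martingale problem}
By \eqref{tails} and (B0), $\|Lf\|_\infty\leq C\|f\|_{C^2}$. Let us check that $Lf\in C_\infty$ for $f\in C^2_\infty$. The drift term is in $C_\infty$ by (C0) and (B0). Let $F_x(u)$ be the integrand in \eqref{L}. By \eqref{tails}, (M0) and (N0), the contribution of very small and very large $u$ to the integral is small uniformly in $x$. So it suffices to consider $\int F_x(u)\zeta(u)\,N(x,du)$ with $\zeta\in C_c$ supported in $\rd\setminus\{0\}$. In the supremum norm, $F_x\zeta$ depends continuously on $x$ and tends to $0$ as $|x|\to\infty$. As a function of $u$ it is continuous off the unit sphere. Hence (C1), (C2) and the portmanteau theorem show that the integral is in $C_\infty$.

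Condition a) of Theorem~\ref{HY} is evident from \eqref{L}, and b) holds for $f_n=\varphi(\cdot/n)$ by dominated convergence. It remains to verify c).

Let $f\in C_c$. The kernel $p^0_t(x,y)$, its $x$-derivatives and $\partial_tp^0_t(x,y)$ are jointly continuous, and they vanish for $|x-y|>Ct^{1/4}$. Therefore $t\mapsto p^0_tf$ is continuous from $(0,t_0]$ to $C^2_\infty$ and continuously differentiable with values in $C_\infty$, and
\begin{equation}\label{eq}
 \partial_t\,p^0_tf=Lp^0_tf-\Phi_tf.
\end{equation}
Moreover, $p^0_tf\to f$ uniformly as $t\to0$. This follows from \eqref{key1} and
\[
 G_tf(x)=\int f\big(\chi_t(x)+r_t(x)w\big)\,g^x(w)\,dw,
\]
since $f$ is uniformly continuous and the densities $g^x$ are tight by Lemma~\ref{stable}\,b). For $0<s<t_0$, equation \eqref{eq} gives
\[
 (\omega-L)\int_s^{t_0}e^{-\omega t}p^0_tf\,dt=e^{-\omega s}p^0_sf-e^{-\omega t_0}p^0_{t_0}f-\int_s^{t_0}e^{-\omega t}\,\Phi_tf\,dt.
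\]
Letting $s\to0$ and using \eqref{key2} and \eqref{p0}, we find
\[
 \operatorname{dist}\big(f,(\omega-L)C^2_\infty\big)\leq C\big(e^{-\omega t_0}+\omega^{-\epsilon_\Phi}\big)\|f\|_\infty\leq\tfrac12\|f\|_\infty
\]
for a large $\omega$ not depending on $f$. This inequality extends to all $f\in C_\infty$. By Riesz's lemma, the closure of $(\omega-L)C^2_\infty$ is not a proper subspace. Thus Theorem~\ref{HY} applies. Since $C_c^\infty$ is dense in $C^2_\infty$, it is a core as well.

\subsection{The strong Feller property and the transition density}
Let $f\in C_c$ and $t\leq t_0$. By \eqref{eq}, the function $s\mapsto P_{t-s}p^0_sf$ has derivative $-P_{t-s}\Phi_sf$ on $(0,t)$. This gives Duhamel's formula
\begin{equation}\label{duh}
 P_tf=p^0_tf+\int_0^tP_{t-s}\Phi_sf\,ds.
\end{equation}
As $P_{t-s}$ is a contraction, Proposition~\ref{key} yields
\begin{equation}\label{TV}
 \|P_tf-G_tf\|_\infty\leq Ct^{\epsilon_\Phi}\|f\|_\infty,\qquad t\leq t_0.
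\end{equation}
This is a bound on the total variation of $P_t(x,dy)-G_t(x,y)\,dy$, so it holds for all $f\in B_b$.

Now let $t>0$ be arbitrary and $f\in B_b$. By \eqref{TV}, $P_tf=P_sP_{t-s}f$ is the uniform limit of $G_sP_{t-s}f$ as $s\to0$. These functions are continuous, because $x\mapsto G_s(x,\cdot)$ is continuous in $L^1$ by Scheff\'e's lemma. This proves the strong Feller property.

If $f$ is the indicator of a Lebesgue null set, then $G_sf=0$, and $P_tf=P_{t-s}P_sf\leq Cs^{\epsilon_\Phi}\to0$. Thus $P_t(x,\cdot)$ has a density. We fix the Borel version
\begin{equation}\label{version}
 p_t(x,y)=\limsup_{n\to\infty}\frac{P_t(x,B(y,1/n))}{\operatorname{vol}B(y,1/n)}.
\end{equation}
This completes the proof of Theorem~\ref{t1}.\qed

\section{Proof of Theorems~\ref{t2} and~\ref{t3}}\label{pf2}

\subsection{Proof of Theorem~\ref{t2}}
For $t\leq t_0$ the assertion is \eqref{TV}, with $\epsilon_R=\epsilon_\Phi$. For $t>t_0$ it is trivial, since $\int|R_t(x,y)|\,dy\leq2$.\qed

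\subsection{Proof of Theorem~\ref{t3}}
Put $\epsilon_R=\min\{\epsilon_\Phi,\epsilon_\rfrak,\epsilon_\qfrak\}$ with $\qfrak=\sfrak/2$. The additional hypotheses are needed only for the following dual bound.

\begin{lemma}\label{dual}
Under \eqref{H1} and \eqref{H2}, $\sup_y\int|\Phi_t(x,y)|\,dx\leq Ct^{-1+\epsilon_R}$ for $t\leq t_0$.
\end{lemma}

\begin{proof}
Fix $y$, and write $r=r_t(y)$ and $k=k^y_t$. Since $dx=r^d\,dw$, the region $|w|\leq2M$ contributes at most $Ct^{-1+\epsilon_\Phi}$, by \eqref{near} and Lemma~\ref{stable}\,d). In the other region we use \eqref{far}. By \eqref{env},
\[
 p^0_t(x+u,y)\leq Cr^{-d}\int\I_{\{|v-x-u|\leq r\}}\,k^*(w')\,dw',\qquad v=\kappa_t(y)-rw'.
\]
We have $\int k^*\leq C$, and $k^*(w')\neq0$ implies $|v-y|\leq Ct^{1/4}$. So it is enough to bound
\[
 \int r^{-d}N\big(x,\{u:|u|\geq Mr,\ |v-x-u|\leq r\}\big)\,dx
\]
uniformly in such $v$. The jumps $|u|\geq t^\rfrak$ contribute at most $Ct^{-1+\epsilon_\rfrak}$, by \eqref{H2} with $\alpha=\alpha(y)$.

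If $|u|<t^\rfrak$ and $|v-x-u|\leq r$, then $|x-y|\leq Ct^{\rfrak\wedge(1/4)}$. For small $t$, \eqref{slow} then gives $r/2\leq r_t(x)\leq2r$, and therefore $Mr\geq t^{1/\alpha(x)-\qfrak}$. Cover the ball $\{v':|v'-v|\leq r\}$ by a bounded number of balls of radius $r/2$, and apply \eqref{H1} at each of their centres. This bounds the remaining contribution by $Ct^{-1+\epsilon_\qfrak}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $t_1\leq t_0$ and $n\in\mathbb N$, and put $\|f\|_{(n)}=\|f\|_1+n^{-1}\|f\|_\infty$. Let $K_n$ be the least constant such that
\[
 \|P_tf\|_\infty\leq K_nt^{-D}\|f\|_{(n)},\qquad t\in(0,t_1],\ f\in C_c.
\]
Then $K_n\leq n<\infty$, and by approximation the inequality holds for all $f\in C_\infty\cap L^1$. For $f\in C_c$, \eqref{key2} and Lemma~\ref{dual} give
\[
 \|\Phi_sf\|_{(n)}\leq Cs^{-1+\epsilon_R}\|f\|_{(n)},\qquad\|\Phi_sf\|_\infty\leq Cs^{-1+\epsilon_R-D}\|f\|_1.
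\]
In \eqref{duh} we use the first bound for $s\leq t/2$ and the second for $s>t/2$, and obtain
\begin{equation}\label{abs}
 \|P_tf-p^0_tf\|_\infty\leq C(K_n+1)\,t^{\epsilon_R-D}\|f\|_{(n)},\qquad t\leq t_1.
\end{equation}
By \eqref{p0}, it follows that $K_n\leq C+Ct_1^{\epsilon_R}(K_n+1)$, with $C$ independent of $n$ and $t_1$. Choosing $t_1$ so that $Ct_1^{\epsilon_R}\leq1/2$, we get $\sup_nK_n<\infty$. Letting $n\to\infty$ in \eqref{abs} and using \eqref{key1}, we arrive at
\[
 \|P_tf-G_tf\|_\infty\leq Ct^{\epsilon_R-D}\|f\|_1,\qquad t\leq t_1,\ f\in C_c.
\]
Hence $|R_t(x,y)|\leq Ct^{\epsilon_R-D}$ for almost every $y$. By \eqref{version} and the continuity of $G_t(x,\cdot)$, this holds for every $y$. For $t\in(t_1,T]$, both $G_t$ and $p_t$ are bounded, the latter because $\|P_tf\|_\infty\leq\|P_{t_1}f\|_\infty\leq C\|f\|_1$.
\end{proof}

\appendix

\section{Properties of $B_t$ and the flows $\chi_t$, $\kappa_t$}\label{appA}

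\begin{proof}[Proof of Lemma~\ref{drift}]
a) By \eqref{tails}, $N(x,\{|u|\geq\rho\})\leq C\rho^{-\alpha(x)}$ for $\rho\leq1$. Since $r_t(x)^{-\alpha(x)/2}=t^{-1/2}$,
\[
 |b_t(x)|\leq C+t^{-1/2}\int_{|u|\leq1}|u|^{1+\alpha(x)/2}\,N(x,du)\leq Ct^{-1/2}.
\]
So $|B_t|\leq Ct^{-1/2}$, and $B$ is continuous by (B0) and dominated convergence.

Put $r=r_t(x)$ and $\rho=t^{1/\theta(x)}$. The choice of $\theta$ gives $r\leq\rho\leq t^{1/2}$ and $\rho\leq t^{-\hfrak/4}r$. Given $y$ with $|y-x|\leq\rho$, choose $z$ with $|z-y|=\rho$ and $\rho\leq|z-x|\leq2\rho$, and apply (B1) to the pairs $(x,z)$ and $(y,z)$. (The detour via $z$ is needed because $\gamma$ may be negative.) As in \eqref{slow}, all exponents may be evaluated at $x$ at the cost of a constant. Using $\rho^{-\alpha(x)}\leq t^{-1}$, we get
\begin{equation}\label{osc}
 |b_t(y)-b_t(x)|\leq C\big(\rho^{1-\alpha(x)+\hfrak}+t^{-1}r\rho^\epsilon\big)
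 \leq Ct^{-1}r\big(t^{\hfrak/4}+t^{\epsilon/2}\big)\leq Ct^{-1+\epsilon_B}r.
\end{equation}
Averaging over $y$ gives the bound for $B_t-b_t$.

Next, $|\nabla_x\rho|\leq C\rho|\log t|\leq C$. Thus the $x$-gradient of $\phi_{t^{1/\theta(x)}}(x-y)$ is bounded by $C\rho^{-d-1}\I_{\{|x-y|\leq\rho\}}$, and its integral in $y$ is zero. By \eqref{osc}, $|\nabla B_t(x)|\leq Ct^{-1+\epsilon_B}r/\rho\leq Ct^{-1+\epsilon_B}$.

The bounds for $|B_t|$ and $\Lip(B_t)$ are integrable at $t=0$, so Picard iteration and Gronwall's lemma give the assertions about the flows. The flows extend beyond $t_0$, where $B_t$ is a smooth average of a bounded function.

\smallskip
b) The bound $|x-y|\leq Ct^{1/4}$ follows from \eqref{w} and a). Let again $r=r_t(x)$. We first show that, at points $z$ with $|z-x|\leq Ct^{1/4}$, the difference $B_s(z)-B_t(z)$ is almost independent of $z$. Note that $r_t(z)\asymp r$ by \eqref{slow}. For $0<s\leq t$, polar coordinates and (N1) give
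\begin{gather*}
 b_t(z)-b_s(z)=\int_{r_s(z)<|u|\leq r_t(z)}u\,N(z,du)=\int_s^tm_\tau(z)\,d\tau+O\big(rs^{-1+\epsilon_\nu/2}\big),\\
 \text{where}\quad m_\tau(z)=\frac{\upsilon(z)}{\alpha(z)}\,\tau^{1/\alpha(z)-2}.
\end{gather*}
By (M2), $\upsilon$ and $\alpha$ are $\eta$-H\"older continuous. Also $r_\tau(z)\vee r_\tau(x)\leq C(\tau/t)^{1/2}r$ for $\tau\leq t$. Therefore
\[
 |m_\tau(z)-m_\tau(x)|\leq Ct^{\eta/4}(1+|\log\tau|)\,\tau^{-2}(\tau/t)^{1/2}r\leq Cr\tau^{-2+\eta/8}.
\]
Put $V(s)=\int_s^tm_\tau(x)\,d\tau$. Using a) to pass from $b$ to $B$, we obtain
\begin{equation}\label{shift}
 B_s(z)=B_t(z)-V(s)+O\big(rs^{-1+\epsilon_0}\big),\qquad\int_0^t|V(s)|\,ds=|\upsilon(x)|\,r.
\end{equation}

Now let $\Delta_s=\kappa_{t-s}(y)-\chi_s(x)$, so that $\Delta_0=r_t(y)w$ and $\Delta_t=r\tilde w$. Let $S=\max_{s\leq t}|\Delta_s|$. Both curves stay within distance $Ct^{1/4}$ of $x$. By \eqref{shift} and the Lipschitz bound for $B_t$,
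\begin{align*}
 \frac{d\Delta_s}{ds}&=B_{t-s}(\kappa_{t-s}(y))-B_s(\chi_s(x))\\
 &=V(s)-V(t-s)+O\big(t^{-1+\epsilon_0}S+rs^{-1+\epsilon_0}+r(t-s)^{-1+\epsilon_0}\big).
\end{align*}
Integrating the absolute value gives $S\leq|\Delta_0|\wedge|\Delta_t|+Cr+Ct^{\epsilon_0}S$, hence $S\leq CMr$ for small $t$. If instead we integrate the identity itself over $[0,t]$, the two terms containing $V$ cancel, and $|\Delta_t-\Delta_0|\leq Ct^{\epsilon_0}Mr$. Together with \eqref{slow}, this yields $|w-\tilde w|\leq Ct^{\epsilon_0}M=CM^{-d-1}$.
\end{proof}

\section{Properties of $g^z$ and $k^z_t$}\label{appB}

\begin{proof}[Proof of Lemma~\ref{stable}]
\emph{The operators $A^z$.} Let $\|h\|_{C^2}\leq1$, fix $w$, and let $F(\rho,\ell)$ be the integrand of $A^zh(w)$ at $u=\rho\ell$. By Taylor's formula for $\rho\leq1$, and by $1\wedge s\leq s^a$ for $\rho>1$,
\[
 |F(\rho,\ell)|\leq C(\rho^2\wedge1),\qquad|F(\rho,\ell)-F(\rho,\ell')|\leq C(\rho^2\wedge\rho^a)\,|\ell-\ell'|^a.
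\]
The first bound gives $\|A^zh\|_\infty\leq C$. By the mean value theorem, it also shows that the integral is Lipschitz in the parameters $\lambda$ and $\alpha$, within the range allowed by (M0). Integrate the second bound against a coupling of $\sigma(z,\cdot)$ and $\sigma(z',\cdot)$. Since $a<\alpha_{\min}$ and $a<1$, Jensen's inequality shows that exchanging these measures costs at most $CW_1(\sigma(z,\cdot),\sigma(z',\cdot))^a$. Now (M2) proves a).

\smallskip\noindent
\emph{Smoothness and moments.} Write $\Psi^z=\Psi^z_0+\int_{|u|>1}(1-e^{i\xi\cdot u})\,\mu(z,du)$. All derivatives of $\Psi^z_0$ of positive order are $O(1+|\xi|)$. By (M0), (M1) and $1-\cos s\geq s^2/3$ for $|s|\leq1$, there is $c>0$ such that
\begin{equation}\label{lower}
 \Re\Psi^z(\xi)\geq\Re\Psi^z_0(\xi)\geq\frac13\int_{|u|\leq1/|\xi|}(\xi\cdot u)^2\,\mu(z,du)\geq c|\xi|^{\alpha_{\min}},\qquad|\xi|\geq1.
\end{equation}
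Thus the functions $e^{-\Psi^z_0}$ form a bounded set in the Schwartz space, and so do the corresponding densities $g^z_0$. We have $g^z=g^z_0*\pi^z$, where $\pi^z$ is the compound Poisson law of the jumps $|u|>1$. By subadditivity of $|\cdot|^a$,
\[
 \int|u|^a\,\pi^z(du)\leq\int_{|u|>1}|u|^a\,\mu(z,du)\leq C.
\]
Minkowski's inequality now gives
\begin{equation}\label{gb}
 \|g^z\|_{C^2}+\|\nabla g^z\|_*+\|(1+|\cdot|)^ag^z\|_*\leq C,
\end{equation}
and b) follows.

Since $A^ze^{-i\xi\cdot w}=-\psi^z(\xi)e^{-i\xi\cdot w}$, part a) and the H\"older continuity of the bounded function $\upsilon$ give $|\Psi^z(\xi)-\Psi^{z'}(\xi)|\leq C|z-z'|^{a\eta}(1+|\xi|)^2$. By \eqref{lower} and Fourier inversion,
\begin{equation}\label{gh}
 \|\nabla^jg^z-\nabla^jg^{z'}\|_\infty\leq C_j|z-z'|^{a\eta},\qquad j\geq0.
\end{equation}
This also proves the joint continuity.

\smallskip\noindent
\emph{The cut-off.} We drop $z$ from the notation. By the scaling of $\mu$, for $s>0$,
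\[
 \Psi(s\xi)=-is\,\xi\cdot\upsilon+s^\alpha\Big(\psi(\xi)+i\xi\cdot\upsilon\int_1^s\rho^{-\alpha}\,d\rho\Big).
\]
The derivative of this expression at $s=1$ is $\alpha\psi(\xi)$. Differentiating the Fourier inversion formula for $s^{-d}g(w/s)$ at $s=1$, we obtain
\begin{equation}\label{stat}
 -\Div(wg)=\alpha\,Ag.
\end{equation}
Since $t\partial_t\varphi_M=\sfrak\,w\cdot\nabla\varphi_M$, it follows that
\begin{equation}\label{E}
 E_t=\big(A(\varphi_Mg)-\varphi_MAg\big)+(\alpha^{-1}-\sfrak)\,g\;w\cdot\nabla\varphi_M.
\end{equation}
The quantities $\|\varphi_M\|_{C^2}$ and $\|w\cdot\nabla\varphi_M\|_\infty$ are bounded. So c) follows from \eqref{E}, a), \eqref{gb} and \eqref{gh}.

The function $g-k_t$ and the last term of \eqref{E} are bounded in modulus by $Cg\I_{\{|w|\geq M/2\}}$. By \eqref{gb}, their norms $\|\cdot\|_*$ are $O(M^{-a})$. The commutator in \eqref{E} equals $\int H_u(w)\,\mu(du)$, where
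\[
 H_u(w)=\big(\varphi_M(w-u)-\varphi_M(w)\big)\,g(w-u)+u\cdot\nabla\varphi_M(w)\,g(w)\,\I_{\{|u|\leq1\}}.
\]
For $|u|>1$ we have $\|H_u\|_*\leq C(1\wedge|u|/M)\leq CM^{-a}|u|^a$. For $|u|\leq1$ we write
\begin{align*}
 H_u(w)&=\big(\varphi_M(w-u)-\varphi_M(w)\big)\big(g(w-u)-g(w)\big)\\
 &\quad+\big(\varphi_M(w-u)-\varphi_M(w)+u\cdot\nabla\varphi_M(w)\big)\,g(w),
\end{align*}
which gives $\|H_u\|_*\leq CM^{-1}|u|^2(\|\nabla g\|_*+\|g\|_*)$. Integrating these bounds against $\mu(du)$ proves d).
\end{proof}

\end{document}
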